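# Periodic Normal Forms with Optimal Remainder for Limit Cycles in Analytic DDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lentjes, Spek, Bosschaert and Kuznetsov reduced a delay differential equation near a nonhyperbolic cycle to a periodic normal form with a remainder of finite order. For analytic equations, we make the remainder smaller than $e^{-cE(\delta)}$ within distance $\delta$ of the cycle, on every center manifold. The rate $E$ is an explicit function of the critical Floquet data. We impose no condition on the Jordan blocks and no Diophantine condition. For semisimple multipliers, we prove that the rate is optimal up to the constant $c$, for every arithmetic type and all small $\delta$. In many cases it remains optimal among real changes of coordinates of finite smoothness. For arbitrary Jordan blocks and Diophantine multipliers, the power of $\delta$ in $E$ is optimal.

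**Keywords.** delay differential equations, center manifold, normal forms, nonhyperbolic cycles, exponentially small remainder, small divisors

**MSC codes.** 34C20, 34K13, 34K17, 34K18, 34K19

## 1 Introduction

Near a nonhyperbolic cycle, a periodic normal form separates the fast rotation along the cycle from the slow motion transverse to it. The separation is only approximate. The size of the remainder decides how long the normal form describes true solutions, and how large the effects are that it misses.

The aim of this paper is to determine this size for analytic delay differential equations (DDEs). We sharpen the three normal form theorems of [1] and show that the new estimate is optimal in several senses.

### 1.1 Background

Consider the classical DDE
$$\dot x(t)=F(x_t),\qquad x_t(\theta)=x(t+\theta),\quad x_t\in X:=C([-h,0],\mathbb R^n),\tag{1}$$
with a nonconstant periodic solution $\gamma$ of minimal period $T$ and orbit $\Gamma=\{\gamma_\tau\}$. Let $1,\mu_1,\dots,\mu_d$, with $d\ge1$, be the Floquet multipliers on the unit circle, counted with multiplicity.

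Building on Iooss [5] and on the center manifold theorem in [2], Normal Forms I–III of [1] provide coordinates $(\tau,\xi)$ on a center manifold in which (1) is in normal form up to $\mathcal O(|\xi|^{k+1})$, provided that $F\in C^{k+1}$. The subsequent papers [3, 4] also work at finite order.

Exponential estimates are known for analytic vector fields. At an equilibrium with semisimple linear part and Diophantine exponent $\alpha$, Iooss and Lombardi [6] obtain the remainder $\exp(-c\delta^{-1/(1+\alpha)})$ on a ball of radius $\delta$. They construct approximate invariant manifolds in [7]. Lombardi and Stolovitch [8] treat quasihomogeneous leading parts, and Bonckaert and Verstringe [9] treat nilpotent linear parts. The closest work to ours is that of Jézéquel [10], who extends the theorems of Iooss and Lombardi to time-periodic vector fields under Diophantine conditions.

To describe our rate, let $\mathcal G=\{\mu^m:m\in\mathbb N^d\}$ be the group generated by the critical multipliers. Its word length is $\ell(\chi)=\min\{|m|:\mu^m=\chi\}$, where $|m|=\sum m_i$. Put
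$$E(\delta):=\min\Big\{\delta^{-\kappa},\ \min_{\chi\in\mathcal G\setminus\{1\}}\big(\ell(\chi)\log\tfrac1\delta+|\chi-1|\,\delta^{-\kappa}\big)\Big\}.\tag{2}$$
The number $\kappa\in(0,2]$ is determined by the resonances and the Jordan blocks through a finite linear program (Lemma 2). Since only finitely many $\chi$ have a given length,
$$E(\delta)/\log(1/\delta)\to\infty\qquad(\delta\to0).\tag{3}$$
If $\mathcal G$ is finite, then $E\asymp\delta^{-\kappa}$. If $|\chi-1|\ge c\,\ell(\chi)^{-\alpha}$ for all $\chi\neq1$, then minimizing over $\ell$ gives
$$E(\delta)\ge c\,\delta^{-\kappa/(1+\alpha)}\big(\log\tfrac1\delta\big)^{\alpha/(1+\alpha)}.\tag{4}$$
Theorem 6 bounds the remainder by $e^{-cE(\delta)}$. For instance:

| Critical cycle | $\kappa$ | Remainder |
|---|---|---|
| fold; 1:3 resonance | $1$ | $\exp(-c\delta^{-1})$ |
| period-doubling; 1:4 resonance | $2$ | $\exp(-c\delta^{-2})$ |
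| 1:1 resonance | $1/3$ | $\exp(-c\delta^{-1/3})$ |
| 1:2 resonance | $1/2$ | $\exp(-c\delta^{-1/2})$ |
| Neimark–Sacker, badly approximable rotation number | $2$ | $\exp(-c\delta^{-1}\sqrt{\log(1/\delta)})$ |

In the last row, the exponent of [6] would give $\exp(-c\delta^{-1/2})$. Three issues shape the proofs.

1) In general, neither the center manifold nor the time dependence of the semiflow is analytic. We therefore solve a truncated invariance equation for the DDE itself, and then show that every center manifold is exponentially close to the solution.

2) A small divisor $\chi-1$ only meets monomials of degree at least $\ell(\chi)-1$. We build this into the norm. Combined with the ideas of exponential averaging and Fourier cut-off [11, 12], it yields the logarithm in (4) and removes the Diophantine condition.

3) Divergence of the formal series does not by itself bound the error of all changes of coordinates from below. For this we prove a rigidity property along orbits asymptotic to the cycle, and then use Melnikov-type functionals.

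### 1.2 Overview

Section 2 introduces center manifolds and Floquet frames. Section 3 contains the linear theory and the weighted norms. The normal form theorem, Theorem 6, is proved in Section 4, and its optimality, Theorem 7, in Section 5.

## 2 Center manifolds and Floquet frames for analytic DDEs

We complexify $X$ without changing notation, and assume that $F$ extends holomorphically to a complex neighborhood of $\Gamma$. Vectors in $\mathbb C^d$ carry the maximum norm. The letters $c,C$ denote positive constants independent of $\delta$, which is always small. A prime on a history denotes $\partial_\theta$.

By Nussbaum's theorem [13], periodic solutions of such an equation are analytic. Thus $\gamma$ extends to a strip $S(\rho_0)=\{|\operatorname{Im}\tau|<\rho_0\}$, which we narrow when necessary. Put
$$L(\tau)=DF(\gamma_\tau),\qquad G(\tau,\varphi)=F(\gamma_\tau+\varphi)-F(\gamma_\tau)-L(\tau)\varphi .$$
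Let $U(\tau+t,\tau)$ be the solution operator at time $t\ge0$ of $\dot y(s)=L(\tau+s)y_s$. Picard iteration shows that it is holomorphic in $\tau$ in the operator norm.

For real $\tau$, the nonzero spectrum of $\mathcal U(\tau)=U(\tau+T,\tau)$ consists of isolated eigenvalues of finite multiplicity and does not depend on $\tau$ [14, Chapter XIII]. Hence the stable, center and unstable Riesz projections $\Pi_-,\Pi_0,\Pi_+$ extend holomorphically to $S(\rho_0)$. With $\Pi_{\rm h}=\Pi_-+\Pi_+$, the operator $(I-\chi^{-1}\mathcal U(\tau))^{-1}\Pi_{\rm h}(\tau)$ is holomorphic and bounded, uniformly in $|\chi|=1$. Let $X_0(\tau)$ be the range of $\Pi_0(\tau)$.

A *center manifold* $\mathcal W^c$ is an embedded $C^1$ submanifold of $X$ that contains $\Gamma$, has tangent space $X_0(\tau)$ at $\gamma_\tau$, and is locally positively invariant. Such manifolds exist [2]. The derivative of the time-$t$ map is invertible on $X_0(\tau)$. So, by the inverse function theorem, points of $\mathcal W^c$ close enough to $\Gamma$ also have backward orbits in $\mathcal W^c$ near $\Gamma$, of any prescribed finite length.

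Write $\mathcal U(0)|_{X_0(0)}=\hat\Sigma e^{T\hat N}$, where $\hat\Sigma$ is semisimple, $\hat N$ is nilpotent, and the two commute. Choosing a real $\hat\Sigma$-invariant complement of $\dot\gamma_0$ gives coordinates $(\eta_0,\eta)\in\mathbb C\times\mathbb C^d$ with
$$\hat\Sigma(\eta_0,\eta)=(\eta_0,\Sigma\eta),\qquad \hat N(\eta_0,\eta)=(\lambda\eta,N\eta),\qquad \Sigma=\operatorname{diag}(\mu_i),\quad\lambda\Sigma=\lambda .$$
We take $N$ in Jordan form, scaled so that a block of size $b$ has superdiagonal entries $\sqrt{l(b-l)}$, $1\le l<b$. Let $\nu$ be the largest block size. Conjugation permutes the blocks and induces an involution $i\mapsto\bar i$. A point is *real* if $\eta_{\bar i}=\overline{\eta_i}$. We call $(T,\Sigma,N,\lambda)$ the *linear data*.

Let $Y=\mathbb C^n\times X$ and $j\varphi=(\varphi(0),\varphi)$. For functions $f(\tau)$ with values in $C^1([-h,0],\mathbb C^n)$, set $\mathcal Lf=j\dot f-(Lf,f')$. The *Floquet frame* is
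$$\hat\Phi(\tau)=U(\tau,0)e^{-\tau\hat N},\qquad \hat\Phi(\tau)(\eta_0,\eta)=\eta_0\dot\gamma_\tau+\Phi(\tau)\eta .$$
It satisfies
$$\hat\Phi(\tau+T)=\hat\Phi(\tau)\hat\Sigma,\qquad \mathcal L(\hat\Phi a)=j\hat\Phi(\dot a-\hat Na).\tag{5}$$
The frame extends holomorphically to $S(\rho_0)$. Indeed, center solutions satisfy $\dot\varphi=\partial_\theta\Pi_0(\tau)\varphi$. The coefficient is a holomorphic family of bounded operators, because $\mathcal U(\tau)^l$ is holomorphic into $\mathcal L(X,C^1)$ when $lT\ge h$.

A map $K(\tau,\eta)$ or a vector field $V(\tau,\eta)$ is *twisted periodic* if it is invariant under $(\tau,\eta)\mapsto(\tau+T,\Sigma^{-1}\eta)$. A function with $f(\tau+T)=\chi f(\tau)$ has *class* $\chi$. The coefficient of $\eta^m$ then has class $\mu^m$ in $K$, and class $\mu^m/\mu_i$ in $V_i$. The index $i=0$ refers to $\tau$, and $\mu_0=1$. All maps and fields below are twisted periodic, and all constructions commute with conjugation.

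The failure of $K$ to carry orbits of $V$ to solutions of (1) is measured by
$$\mathfrak D(K,V)=j(DK\cdot V)-(F(K),K').$$

**Definition 1.** Fix $C_0$. A *$\delta$-normalization* consists of a map $K(\tau,\eta)$, a $\Sigma$-invariant function $p(\eta)$ and a $\Sigma$-equivariant map $P(\eta)$, defined for $|\eta|<\delta$, with
$$\|K-\gamma_\tau-\Phi(\tau)\eta\|+|p|+|P|\le C_0|\eta|^2 .$$
Its *defect* is $\Delta=\sup\|\mathfrak D(K,V)\|$, where $V=(1+\lambda\eta+p)\big(\partial_\tau+(N\eta+P)\partial_\eta\big)$.

It is *holomorphic* if it is defined and holomorphic for complex $\eta$ and for $\tau$ in a strip. It is *real of class $C^r$* if it is defined at real points and its derivatives of order $l$ are bounded by $C_0\delta^{2-l}$ for $2\le l\le r$.

## 3 Periodic spectral computations and weighted estimates

### 3.1 Resonances and weights

A pair $(i,m)$ with $1\le i\le d$ is a *resonance* if $|m|\ge2$ and $\mu^m=\mu_i$, or if $m=e_{i+1}$ and $N_{i,i+1}\ne0$. A vector $w\in\mathbb R^d$ is *admissible* if $w\cdot m-w_i\ge1$ for every resonance. Define
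$$w_*=\inf\{\max\nolimits_i w_i:\ w\text{ admissible}\},\qquad\kappa=1/w_* .$$

**Lemma 2.** *The infimum is attained at a vector with $w_i=w_{\bar i}\ge\frac12$ that increases in steps of one along each block. The infimum is unchanged if only resonances with $|m|\le4\nu$ are imposed. Moreover,*
$$\tfrac32\nu-1\le w_*\le2\nu-1 .$$
*Equality holds on the left if no three of the $\mu_i$, with repetition allowed, have product $1$. It holds on the right if three such multipliers each carry a block of size $\nu$.*

*Proof.* Giving position $l$ of each block the weight $\nu+l-1$ defines an admissible vector $\hat w$. In fact,
$$\hat w\cdot m-\hat w_i\ge|m|-1\quad\text{for all }i\text{ and all }|m|\ge2.\tag{6}$$
The resonance $(i,2e_i+e_{\bar i})$ forces $w_i+w_{\bar i}\ge1$. So the finite program has a minimizer, and averaging makes it symmetric.

In each block, keep the last weight and raise the others until the steps equal one. This preserves the maximum and all constraints. The constraints with $|m|>4\nu$ now hold as well, since $w\cdot m>2\nu\ge w_i+1$.

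Let $a$ be the first weight of a block of size $\nu$. A cubic resonance gives $3a\ge a+\nu$, which proves the lower bound. Without quadratic resonances, the weights $\nu/2+l-1$ are admissible. In the last case, the three first weights satisfy $a_1+a_2\ge a_3+\nu$ and its cyclic permutations, so one of them is at least $\nu$. ∎

We fix such a $w$ and put $w_0=0$. If $m\ne0$ and $\mu^m=1$, then $(1,m+e_1)$ is a resonance, so $w\cdot m-w_0\ge1$ too.

### 3.2 The homological equation

**Lemma 3.** *Let $|\chi|=1$ and $\rho'\le\rho_0$. There is a linear operator $\mathcal S:g\mapsto(f,v)$ that solves*
$$\mathcal Lf+j\hat\Phi v=g$$
*for bounded holomorphic $g:S(\rho')\to Y$ of class $\chi$. The functions $f$ and $v_i$ are holomorphic of classes $\chi$ and $\chi/\mu_i$. They satisfy $\sup\|f\|_X+\sup|v|\le C\sup\|g\|_Y$, with $C$ independent of $\chi$ and $\rho'$.*

*Proof.* Write $g=(g_0,g_1)$. Choose $e\in C^1([-h,0])$ with $e(0)=0$, $e'(0)=1$ and $\|e\|_\infty\sup\|L\|\le\frac12$. A Neumann series solves
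$$b(\tau)-L(\tau)(e\,b_\tau)=g_0(\tau)-g_1(\tau)(0).$$
For $f_1(\tau)=e\,b_\tau$ we have $\mathcal Lf_1=(-Lf_1,-e'b_\tau)$. Hence $g-\mathcal Lf_1=jg_2$, where $g_2=g_1+e'b_\tau$. Define $v$ by $\hat\Phi v=\Pi_0g_2$, and put
$$f_2(\tau)=(I-\chi^{-1}\mathcal U(\tau))^{-1}\Pi_{\rm h}(\tau)\int_0^TU(\tau,\tau-s)g_2(\tau-s)\,ds .$$
These functions have the required classes and bounds.

For real $\tau$, expand the resolvent in geometric series on the stable and unstable parts. This identifies $f_2$ with the usual bounded solution of
$$f_2(\tau+t)=U(\tau+t,\tau)f_2(\tau)+\int_0^tU(\tau+t,\tau+s)(\Pi_{\rm h}g_2)(\tau+s)\,ds .$$
So $t\mapsto U(\tau+t,\tau)f_2(\tau)$ has right derivative $\dot f_2-\Pi_{\rm h}g_2$ in $X$ at $t=0$. Since $U$ translates histories, this derivative is $f_2'$, and its value at $\theta=0$ is $Lf_2$. Thus $\mathcal Lf_2=j\Pi_{\rm h}g_2$. After integration in $\theta$, the identity theorem extends this to the strip. Take $f=f_1+f_2$. ∎

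For a scalar function $f$ of class $\chi$, put
$$\mathcal If(\tau)=\frac1{\chi-1}\int_0^Tf(\tau+t)\,dt\quad(\chi\ne1),\qquad \mathcal If(\tau)=\frac1T\int_0^Ttf(\tau+t)\,dt\quad(\chi=1).\tag{7}$$
Then $\partial_\tau\mathcal If=f-\langle f\rangle$. Here $\langle f\rangle$ is the mean over $\mathbb R$, which vanishes if $\chi\ne1$.

Write $K=\gamma_\tau+\Phi\eta+H$ and $V=\partial_\tau+W$, with $W=(\lambda\eta,N\eta)+v$. By (5),
$$\mathfrak D(K,V)=\mathcal LH+j\hat\Phi v-\mathcal F(H,v),\qquad \mathcal F=(G(\tau,\Phi\eta+H),0)-j(W_0\dot\Phi\eta+DH\cdot W).\tag{8}$$
The next lemma is the finite-order normalization of [1, 5] in the present frame.

**Lemma 4.** *For every $k_0$ there are polynomials $H^0,v^0$ in $\eta$, with terms of degrees $2,\dots,k_0$, such that $v^0$ is independent of $\tau$ and $\mathfrak D(K^0,V^0)=\mathcal O(|\eta|^{k_0+1})$. Their coefficients are holomorphic near the closure of $S(\rho_0/2)$.*

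*Proof.* Order the multi-indices by degree, and within each degree by $w\cdot m$. The coefficient $\mathcal F_m$ involves only earlier coefficients of $(H,v)$. Let $(f,b)=\mathcal S\mathcal F_m$, narrowing the strip slightly. Since $\hat N$ is strictly triangular, (7) solves $\dot a-\hat Na+v_m=b$ with $v_m$ constant. By (5), we may take $H_m=f+\hat\Phi a$. ∎

### 3.3 A weighted algebra

Let $\rho=\rho_0/6$ and $s=w_*+2$. Let $\varepsilon$ be small and let $1\le q\le1/\varepsilon$ be an integer. For $f=\sum f_m(\tau)\eta^m$, put
$$\|f\|_\varepsilon=\sum_m\varepsilon^{\,w\cdot m-\ell(\mu^m)/4}\sup_{S(\rho_m)}|f_m|,\qquad\rho_m=\rho\max\{1,3-|m|/q\}.$$
For vector fields we also use
$$\|a\|_*=\sum_{i,m}\varepsilon^{\,w\cdot m-w_i-\ell(\mu^m/\mu_i)/4}\sup_{S(\rho_m)}|a_{i,m}| .$$
The two norms differ by a factor of at most $\varepsilon^{-s}$. The weight of $\eta^m$ in $\|\cdot\|_\varepsilon$ is at most $\varepsilon^{|m|/4}$. Let $[f]_q$ be the truncation at degree $q$, and let
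$$\mathcal D(t)=S(t\rho)\times\{|\eta_i|<t\varepsilon^{w_i}\text{ for all }i\}.$$

**Lemma 5.** *The norm $\|\cdot\|_\varepsilon$ is submultiplicative and dominates the supremum on $\mathcal D(1)$. On $\mathcal D(\frac12)$ we have $|f-[f]_q|\le2^{-q}\|f\|_\varepsilon$.*

*If $f$ and the field $a$ have degree at most $q$, and $a(\tau,0)=0$, then for all $\beta\in\mathbb N^{d+1}$*
$$\|a^\beta\partial^\beta f/\beta!\|_\varepsilon\le(\varepsilon^{-s}\|a\|_\varepsilon)^{|\beta|}\|f\|_\varepsilon.\tag{9}$$
*For the field $W^0=V^0-\partial_\tau$ of Lemma 4,*
$$\|Df\cdot W^0\|_\varepsilon\le C\varepsilon q\|f\|_\varepsilon,\qquad\|DW^0\cdot a-Da\cdot W^0\|_*\le C\varepsilon q\|a\|_* .\tag{10}$$

*Proof.* The first claims hold because $\ell$ is nonnegative and subadditive, and $\rho_m$ does not increase with $|m|$.

In (9), each $\eta$-derivative costs at most $q\varepsilon^{-w_*-1/4}$, and the accompanying factor of $a$ restores the degree. If $\tau$-derivatives occur, the degree strictly increases. The strip then narrows by at least $\rho/q$, and Cauchy's estimate costs at most $(q/\rho)^{\beta_0}$.

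Every monomial $\eta^m\partial_i$ of $W^0$ has $\mu^m=\mu_i$ and $w\cdot m-w_i\ge1$. It therefore preserves classes and gains a factor $\varepsilon$, while the derivative costs at most $Cq$. This gives (10). ∎

## 4 Characterization of the center manifold and normal forms

Write $\Sigma=S_0e^{TS}$. The diagonal matrix $S_0$ has entry $-1$ where $\mu_i=-1$, and $1$ elsewhere. The diagonal matrix $S$ has entries in $\mathrm i(-\pi/T,\pi/T)$. Put $\tilde M_0=S+N$ and $\tilde Q_0(\tau)=\Phi(\tau)e^{-\tau S}$. A star on a matrix denotes its Hermitian adjoint.

**Theorem 6 (Normal form with exponentially small remainder).** *Let $F$ be analytic near $\Gamma$, let $\mathcal W^c$ be any center manifold, and let $k\ge1$. There is $c>0$ such that, for every small $\delta$, a neighborhood of $\Gamma$ in $\mathcal W^c$ has a parametrization*
$$x_t=\gamma_\tau+\tilde Q_0(\tau)\xi+H(\tau,\xi),\qquad|\xi|<\delta,$$
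*as smooth as $\mathcal W^c$, in which (1) becomes*
$$\frac{d\tau}{dt}=1+\lambda\xi+p(\tau,\xi)+R_0(\tau,\xi),\qquad\frac{d\xi}{d\tau}=\tilde M_0\xi+P(\tau,\xi)+R_1(\tau,\xi),$$
*with*
$$|R_0|+|R_1|\le|\xi|^{k+1}e^{-cE(\delta)} .$$
*The maps $H,p,P$ are $\mathcal O(|\xi|^2)$ uniformly in $\delta$. The maps $p,P$ are polynomials in $\xi$ of degree at most $E(\delta)$, and*
$$\frac d{d\tau}p(\tau,e^{-\tau\tilde M_0^\star}\xi)=0,\qquad\frac d{d\tau}\Big(e^{\tau\tilde M_0^\star}P(\tau,e^{-\tau\tilde M_0^\star}\xi)\Big)=0,$$
$$H(\tau+T,\xi)=H(\tau,S_0\xi),\quad p(\tau+T,\xi)=p(\tau,S_0\xi),\quad P(\tau+T,\xi)=S_0P(\tau,S_0\xi).$$
*In the variable $\eta=e^{-\tau S}\xi$, the maps $p,P$ belong to a holomorphic $\delta$-normalization $(K,p,P)$ with defect at most $e^{-cE(\delta)}$. This normalization does not depend on $\mathcal W^c$, and the parametrization differs from $K$ by at most $|\xi|^{k+1}e^{-cE(\delta)}$.*

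Normal Forms I, II and III of [1] correspond to $\lambda=0$, to $\lambda\xi=\xi_1$ and to $S_0\ne I$, respectively, up to the scaling of the Jordan chains chosen in Section 2.

The proof has five steps. **Step 1** reduces (1) approximately to an analytic vector field, and **Step 2** removes the phase from that field. **Step 3** passes to the true center manifold. **Step 4** normalizes with respect to $N$, and **Step 5** returns to the variable $\xi$.

*Proof.* Set
$$\varepsilon=(48d\,\delta)^\kappa,\qquad q=\lfloor c_0E(\delta)\rfloor,$$
and apply Lemma 4 with a fixed $k_0\ge\max\{k,32s\}$. The constant $c_0$ is then chosen small. We have $\varepsilon q\le Cc_0$. By (3), fixed powers of $\delta$ can be absorbed into $e^{-cE}$.

**Step 1: Reduction.** We seek polynomials $(H^1,v^1)$, with terms of degrees $k_0+1,\dots,q$, such that
$$(H^1,v^1)=\mathcal S\big[\mathcal F(H^0+H^1,v^0+v^1)-\mathcal F(H^0,v^0)-\mathfrak D(K^0,V^0)\big]_q .$$
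Here $\mathcal S$ acts on each coefficient. It is bounded in $\|\cdot\|_\varepsilon$ by Lemma 3.

At the origin, the right-hand side has norm $\mathcal O(\varepsilon^{(k_0+1)/4})=o(\varepsilon^{8s})$. On the ball of radius $\varepsilon^{8s}$, the terms of (8) have the following Lipschitz constants:

- $\mathcal O(\varepsilon^{1/4})$ for $G$, $v^1_0\dot\Phi\eta$ and $DH^0\cdot v^1$, by submultiplicativity;
- $\mathcal O(\varepsilon q)$ for $DH^1\cdot W^0$, by (10);
- $\mathcal O(\varepsilon^{7s})$ for $DH^1\cdot v^1$, by (9).

For small $c_0$ the map is a contraction of this ball. Put $K^1=K^0+H^1$ and $V^1=V^0+v^1$. By (8), $\mathfrak D(K^1,V^1)=[\mathcal F]_q-\mathcal F$, and $\|\mathcal F\|_\varepsilon\le C$. Hence $\|\mathfrak D(K^1,V^1)\|\le C2^{-q}$ on $\mathcal D(\frac12)$.

**Step 2: Averaging.** Split a polynomial field as $f=\partial_\tau a+u+r$, one coefficient at a time. A coefficient whose class satisfies $0<|\chi-1|<\delta^\kappa E/2$ is put into $r$. For every other coefficient, $u$ receives its mean and $a$ receives its image under $\mathcal I$. The operator $\mathcal T:f\mapsto(a,u)$ has norm at most $C/(\varepsilon E)$.

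By (2), every class in $r$ satisfies $\ell(\chi)\log(1/\delta)\ge E/2$. The factor $\varepsilon^{-\ell/4}$ in the norm therefore gives
$$\sup_{\mathcal D(1)}|r|\le e^{-cE}\|f\|_* .\tag{11}$$

Define
$$\mathcal N(a,u)=(W^0+v^1)\circ(\mathrm{id}+a)-W^0-Da\cdot(W^0+u).$$
We solve $(a,u)=\mathcal T[\mathcal N(a,u)]_q$ among polynomials with terms of degrees $k_0+1,\dots,q$, on the ball $\|a\|_*+\|u\|_*\le\varepsilon^{6s}$. Write
$$\mathcal N=v^1+(DW^0\cdot a-Da\cdot W^0)+\mathcal R(a,u).$$
The term $\mathcal R$ consists of $v^1\circ(\mathrm{id}+a)-v^1$, the second-order Taylor remainder of $W^0$, and $-Da\cdot u$. By (9), its Lipschitz constant is $\mathcal O(\varepsilon^{3s})$ in $\|\cdot\|_\varepsilon$, and hence $\mathcal O(\varepsilon^s)$ in $\|\cdot\|_*$.

By (10), the whole map has Lipschitz constant $\mathcal O(q/E+\varepsilon^{s-1})$, which is at most $\frac12$ for small $c_0$. Its value at zero is $\mathcal O(\varepsilon^{7s-1})$. So it has a fixed point.

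The map $\phi=\mathrm{id}+a$ sends $\mathcal D(\frac14)$ into $\mathcal D(\frac12)$. The field $V^2=V^0+u$ does not depend on $\tau$, and
$$D\phi\cdot V^2-V^1\circ\phi=-r-(\mathcal N-[\mathcal N]_q).$$
Put $K^2=K^1\circ\phi$. Then
$$\mathfrak D(K^2,V^2)=\mathfrak D(K^1,V^1)\circ\phi+j\,DK^1(\phi)\,(D\phi\cdot V^2-V^1\circ\phi).\tag{12}$$
By (11) and Lemma 5, this is at most $e^{-cE}$ on $\mathcal D(\frac14)$. It is also $\mathcal O(|\eta|^{k_0+1})$.

**Step 3: The true center manifold.** In this step we write $K,V$ for $K^2,V^2$ and consider real points $z=(\tau,\eta)\in\mathcal D(\frac18)$. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $z$.

We have $K=\gamma_\tau+o(1)$ and $DK=\hat\Phi(\tau)+o(1)$. Along $V$, we have $\dot\tau=1+o(1)$, $\dot\eta=N\eta+o(1)|\eta|$ and $\dot\eta_i=\mathcal O(\varepsilon^{1+w_i})$. The Schwarz lemma and Cauchy's estimates give
$$\|\mathfrak D\|+\|D\mathfrak D\cdot V\|\le\varrho(z):=|\eta|^{k+1}e^{-cE}.$$

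Near $\gamma_\tau$, the manifold $\mathcal W^c$ is a graph of slope $o(1)$ over $X_0(\tau)$. So there is a unique small $e(z)$ with $\Pi_0(\tau)e(z)=0$ and $K(z)+e(z)\in\mathcal W^c$. The map $e$ is as smooth as $\mathcal W^c$, and
$$\Pi_{\rm h}(\tau)(x-K(z))=e(z)+o(1)\|x-K(z)\|\quad\text{if }x\in\mathcal W^c,\ x=\gamma_\tau+o(1).\tag{13}$$

Fix a multiple $t_0\ge h$ of $T$, and put $B=U(\tau+t_0,\tau)$ and $\Lambda=2\sup_{|t|\le t_0+h}\|e^{tN}\|$. Let $\vartheta>0$ bound $\|B\Pi_-\|$ and $\|B^{-1}\Pi_+\|$ for all real $\tau$. We can take $\vartheta$ exponentially small in $t_0$, while $\Lambda$ grows at most polynomially. Choose $t_0$ with $5\vartheta\Lambda^{k+1}\le\frac12$.

Let $z(t)$ be the $V$-orbit of $z$, assumed to stay in $\mathcal D(\frac18)$ for $|t|\le t_0+h$. Put $y(t)=K(z(t))(0)$. If $\mathfrak D_2$ denotes the second component of $\mathfrak D$, integration along characteristics gives
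$$K(z(t))(\theta)-y(t+\theta)=\int_\theta^0\mathfrak D_2(z(t+\theta-\sigma))(\sigma)\,d\sigma .\tag{14}$$
So $K(z(t))-y_t$ and its time derivative are $\mathcal O(\varrho)$. The first component of $\mathfrak D$ then gives $\dot y=F(y_t)+\mathcal O(\varrho)$.

Let $x_t$, $|t|\le t_0$, be the solution in $\mathcal W^c$ with $x_0=K(z)+e(z)$. Put $z_\pm=z(\pm t_0)$ and $\Xi_\pm=x_{\pm t_0}-K(z_\pm)$. Both $x_t$ and $y_t$ equal $\gamma_{\tau+t}+o(1)$. Gronwall's inequality and (13) yield
$$e(z)=B\Xi_-+o(1)\|\Xi_-\|+\mathcal O(\varrho),\qquad\Xi_+=Be(z)+o(1)\|e(z)\|+\mathcal O(\varrho),$$
$$\Pi_{\rm h}(\tau)\Xi_\pm=e(z_\pm)+o(1)\|\Xi_\pm\| .$$
Applying $\Pi_0$ to the first identity gives $\Pi_0\Xi_-=o(1)\|\Xi_-\|+\mathcal O(\varrho)$. Hence $\|\Xi_-\|\le2\|e(z_-)\|+C\varrho$. Now apply $\Pi_-$ to the first identity and $B^{-1}\Pi_+$ to the second. Adding the results gives
$$\|e(z)\|\le5\vartheta\max\nolimits_\pm\|e(z_\pm)\|+C\varrho(z).$$

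Start in $\mathcal D(\frac1{12})$ and iterate this inequality as long as the orbit stays in $\mathcal D(\frac18)$, say $J$ times. The bounds on $\dot\eta$ imply $J\ge c/\varepsilon$ and, if $J$ is finite, $\Lambda^J|\eta|\ge c\delta$. Therefore
$$\|e(z)\|\le2^{-J}\Lambda^{-J(k+1)}+C\varrho(z)\sum_{l\ge0}2^{-l}\le|\eta|^{k+1}e^{-cE}.\tag{15}$$

Differentiating $\Pi_0e=0$ gives $\Pi_0De=-\dot\Pi_0e\,d\tau$. Together with the tangency of $\mathcal W^c$, this shows that $D(K+e)=\hat\Phi+o(1)$. So $K+e$ parametrizes a neighborhood of $\Gamma$ in $\mathcal W^c$. Let $\tilde V$ be the true vector field in these coordinates. Then
$$\Pi_0\dot x_0=\Pi_0DK\cdot\tilde V-\tilde V_0\,\dot\Pi_0e .$$
On the other hand, $\dot x_0(\theta)=F(x_\theta)$. Thus (14) gives $\dot x_0=DK\cdot V+\mathcal O(\|\Xi_-\|+\varrho)$. Since $\Pi_0DK$ has a uniformly bounded inverse on $X_0(\tau)$, it follows from (15) that
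$$|\tilde V-V^2|\le|\eta|^{k+1}e^{-cE}\quad\text{at real points of }\mathcal D(\tfrac1{16}).\tag{16}$$

**Step 4: The nilpotent part.** Write $V^2=(1+\lambda\eta+f_0(\eta),\,N\eta+f(\eta))$. We seek a map $\Psi(\tau,\eta)=(\tau+b(\eta),\eta+a(\eta))$ that carries the field $V$ of Definition 1 to $V^2$. With $g=\lambda\eta+p$ and $Z=N\eta+P$, the conjugacy equations are
$$\begin{aligned}P+Da\,N\eta-Na&=f(\eta+a)-Da\,P-g\,(Z+Da\,Z),\\ p+Db\,N\eta-\lambda a&=f_0(\eta+a)-Db\,P-g\,Db\,Z.\end{aligned}\tag{17}$$

As in [6, 9], give homogeneous polynomials of degree $l$ the Hilbert norm $|f|_l^2=\sum|f_m|^2m!/l!$. This is the Euclidean norm of the associated symmetric tensor. It is therefore submultiplicative and dominates the supremum on the Euclidean unit ball. Also $|\partial_if|_{l-1}\le l|f|_l$. For power series we use the norm $\sum_lr^l|f|_l$, with $r=4d\delta$.

The next argument is due to Bonckaert and Verstringe [9]. The adjoints of $b\mapsto Db\,N\eta$ and $a\mapsto Da\,N\eta-Na$ are obtained by replacing $N$ with $N^\star$. By our scaling, $N$, $N^\star$ and $[N,N^\star]$ satisfy the $\mathfrak{sl}_2$ relations. So the squared singular values of both operators are integers, and their Moore–Penrose inverses have norm at most one.

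Consequently, the left-hand side of (17) has a right inverse that is bounded uniformly in the degree. It preserves $\Sigma$-symmetry and yields
$$p(e^{tN^\star}\eta)=p(\eta),\qquad P(e^{tN^\star}\eta)=e^{tN^\star}P(\eta).\tag{18}$$
If $N=0$, it gives $a=0$ and $b=0$.

Apply this inverse to the right-hand side of (17), truncated at degree $q$. Since $3r\le\varepsilon^{w_*}$, the coefficient majorants of $f_0$ and $f$ at radius $3r$ are $\mathcal O(r^2)$. The resulting map is therefore $\mathcal O(r^2)$ at zero. On a ball of radius $Cr^2$, its Lipschitz constant is $\mathcal O(qr)$ in general and $\mathcal O(r)$ if $N=0$. If $N\ne0$, then $\kappa\le\frac12$ by Lemma 2, so $qr\to0$.

In both cases there is a fixed point. It solves (17) up to terms of degree greater than $q$, which are $\mathcal O(2^{-q})$ for $|\eta|<2\delta$.

The map $\Psi$ sends $S(\rho/32)\times\{|\eta|<2\delta\}$ into $\mathcal D(\frac1{16})$. As in (12), the triple $(K^2\circ\Psi,p,P)$ has defect at most $e^{-cE}$. The quadratic bound in Definition 1 follows from the Schwarz lemma. By (16) and the Schwarz lemma again, the true field in the coordinates $(K^2+e)\circ\Psi$ is $V+\mathcal O(|\eta|^{k+1}e^{-cE})$.

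**Step 5: Periodic coordinates.** Divide the $\eta$-equation by the $\tau$-equation and substitute $\xi=e^{\tau S}\eta$. The new nonlinear terms are $p(e^{-\tau S}\xi)$ and $e^{\tau S}P(e^{-\tau S}\xi)$. Since $\tilde M_0^\star=-S+N^\star$, the two differential identities follow from (18). Twisted periodicity and $\Sigma=S_0e^{TS}$ give the three symmetry relations. ∎

## 5 Optimality of the remainder

Let
$$\alpha=\limsup_{\ell(\chi)\to\infty}\frac{\log(1/|\chi-1|)}{\log\ell(\chi)},$$
with $\alpha=0$ if $\mathcal G$ is finite.

**Theorem 7 (Optimality).** *Fix any linear data. There are analytic equations (1) with these data for which the following statements hold, whatever the constant $C_0$ in Definition 1.*

(a) *Let $N=0$. There are two equations such that, for every small $\delta$, at least one of them has $\Delta\ge e^{-CE(\delta)}$ for all holomorphic $\delta$-normalizations. One equation suffices if $\kappa=2$ or some $\mu_i=1$.*

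(b) *Let $N=0$, and suppose that $\kappa=2$ or some $\mu_i=1$. Suppose also that $\{1,\dots,d\}$ is not of the form $\{i,\bar i\}$. Then there are an equation and an integer $r$ such that $\Delta\ge e^{-CE(\delta)}$ for every small $\delta$ and all real $\delta$-normalizations of class $C^r$.*

(c) *Let $N$ be arbitrary and $\alpha<\infty$. There are an equation and a sequence $\delta\to0$ along which all holomorphic $\delta$-normalizations have $\Delta\ge\exp(-\delta^{-\kappa/(1+\alpha)-o(1)})$.*

The competing normalizations need not be polynomial, satisfy (18), or come from a formal series. Part (b) includes the interactions of a fold with a period-doubling or a Neimark–Sacker bifurcation.

### 5.1 Test equations and rigidity

Let $Q=N\xi+\mathcal O(|\xi|^2)$ be a real $\Sigma$-equivariant polynomial field, and write $\partial_Q=Q\cdot\partial_\xi$. Consider
$$\dot\tau=\frac1{1+g},\qquad\dot\xi=\frac{Q(\xi)}{1+g},\qquad g=-\lambda\xi+\sum_\omega\big(e^{\mathrm i\omega\tau}g_\omega(\xi)+\text{conjugate term}\big).\tag{19}$$
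The frequencies $\omega>0$ are distinct. The $g_\omega$ are distinct monomials $\xi^m$ with $\mu^m=e^{\mathrm i\omega T}$, $|m|\ge2$ and $\omega\le C|m|$. So $g$ is analytic near $\xi=0$.

Equation (19) lives on the quotient by $(\tau+T,\xi)\sim(\tau,\Sigma\xi)$. If $\det\Sigma=-1$, we append $\dot y=-y$ and let $\Sigma$ act on $y$ by $-1$. A neighborhood of the cycle is then analytically a solid torus in some $\mathbb R^n$. Thus (19) is an ordinary differential equation, and in particular an equation (1), with the given linear data.

Its normalization reduces to a linear equation. A similar simplification is exploited for planar maps in [15].

Given a $\delta$-normalization with $\Delta\le1$, write $K(\tau,\eta)(0)$ in these coordinates as $(\tau+b,\psi_1)$, discarding $y$. From now on $\tau$ is real. Put $\partial=\partial_\tau+(N\eta+P)\partial_\eta$ and $t_0(\eta)=1/(1+\lambda\eta+p)$. The first component of $\mathfrak D$ gives
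$$\partial\psi_1=(1+\partial b)Q(\psi_1)+\mathcal O(\Delta),\qquad\big(1+g(\tau+b,\psi_1)\big)(1+\partial b)=t_0+\mathcal O(\Delta).$$
Let $\varphi^t$ be the flow of $Q$, and set
$$\psi=\varphi^{-b}(\psi_1),\qquad B=\int_0^b\big(1+g(\tau+t,\varphi^t\psi)\big)\,dt .$$
Then $\psi-\eta$ and $B$ are $\mathcal O(|\eta|^2)$, and the chain rule gives
$$\partial\psi=Q(\psi)+\mathcal O(\Delta),\qquad g(\tau,\psi)=t_0(\eta)-1-\partial B+\mathcal O(\Delta).\tag{20}$$
On $|\eta|<\delta/2$ we have $D_\eta\psi=I+\mathcal O(\delta)$. For $|\xi|<\delta/4$ and $\sigma\in\mathbb R$, we can therefore define
$$\zeta_\sigma(\tau,\xi)=\psi\big(\tau+\sigma,\psi(\tau,\cdot)^{-1}\xi\big)-\xi,\qquad\mathcal Z(\xi)=\sup_{\tau,\sigma}|\zeta_\sigma(\tau,\xi)| .$$
Let $\Omega_k=\min(\{1\}\cup\{|\chi-1|:0<\ell(\chi)\le k+1\})$ and $r_k=(\delta^2\Omega_k/k)^{2\nu}$.

**Lemma 8.** *For each frequency $\omega$ there is a function $\beta=\mathcal O(|\xi|^2)$ on $|\xi|<\delta/4$ with*
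$$|(\mathrm i\omega+\partial_Q)\beta-g_\omega|\le C(\Delta+\mathcal Z).\tag{21}$$
*The constants do not depend on $\omega$. If the normalization is holomorphic, so is $\beta$, and for every $k\ge1$*
$$\mathcal Z(\xi)\le\Delta/r_k+(2|\xi|/\delta)^k\qquad(|\xi|\le r_k/2).\tag{22}$$
*For fixed $k$ and real normalizations of class $C^{2k+1}$, (22) holds with $\Delta^{1/2}$ in place of $\Delta$ and a fixed power of $\delta$ in place of $\delta$.*

*Proof.* Write the second equation of (20) in the variable $\xi=\psi(\tau,\eta)$. Then $\partial$ becomes $\partial_\tau+\partial_Q+\mathcal O(\Delta)$, and the oscillation of $t_0$ in $\tau$ at fixed $\xi$ is $\mathcal O(\mathcal Z(\xi))$. Continuous twisted periodic functions are almost periodic in $\tau$. Taking the mean against $e^{-\mathrm i\omega\tau}$ gives (21), with $\beta=-\langle e^{-\mathrm i\omega\tau}B\rangle$.

For (22), let $v(\tau,\eta)=\psi(\tau+\sigma,\eta)-\psi(\tau,\eta)$. By (20),
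$$\partial_\tau v=Q(\psi+v)-Q(\psi)-D_\eta v\,(N\eta+P)+\mathcal O(\Delta).$$
Put $\epsilon=\delta^2\Omega_k/k$, and measure $k$-jets by
$$\|v\|=\sum_i\sum_{|m|\le k}\epsilon^{\,\hat w\cdot m-\hat w_i}\sup_\tau|v_{i,m}| .$$
By (6) and Cauchy's estimates, $Q$, $N\eta+P$ and $\psi-\eta$ have norm $\mathcal O(\epsilon)$. Hence
$$\|\partial_\tau v\|\le Ck\epsilon\|v\|+C\Delta\epsilon^{1-2\nu}.$$
Each $v_{i,m}$ has mean zero and a class of length at most $k+1$. So $\|v\|\le C\Omega_k^{-1}\|\partial_\tau v\|$ by (7), and it follows that $\|v\|\le\Delta/r_k$. For $|\eta|\le r_k$, the $k$-jet of $v$ is bounded by $\|v\|$, and its Taylor tail by $(|\eta|/\delta)^k$. This proves (22).

In the real case, the error term has $C^{2k}$ norm at most $\delta^{-C}$. By interpolation, its Taylor coefficients up to degree $k$ are at most $\delta^{-C}\Delta^{1/2}$. The same computation applies, with Taylor's formula bounding the tail. ∎

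An *$A$-orbit* is a solution of $\dot\xi=Q(\xi)$ on $(-\infty,0]$ or on $\mathbb R$ such that
$$|\xi(t)|<\delta/8,\qquad|\xi(t)|^2+\|DQ(\xi(t))\|\le A/(1+|t|).$$
For real normalizations we require the orbit to be real, and $r$ to be large in terms of $A$.

**Lemma 9.** *Given $A$, there is $C_A$ with the following property. If $t_*\ge\delta^{-C_A}$ and $\Delta\le t_*^{-C_A}$, then $\mathcal Z(\xi(t))\le t_*^{-2}$ for $|t|\le t_*$ along every $A$-orbit. If in addition the orbit is defined on $\mathbb R$ and $\deg g_\omega\ge4$, then*
$$\Big|\int_{\mathbb R}e^{\mathrm i\omega t}g_\omega(\xi(t))\,dt\Big|\le C/t_* .\tag{23}$$

*Proof.* By (20), the function $\zeta(t)=\zeta_\sigma(\tau+t,\xi(t))$ satisfies
$$\dot\zeta=Q(\xi+\zeta)-Q(\xi)+\mathcal O(\Delta).$$
As long as $|\zeta|\le t_*^{-2}$, we have $|\dot\zeta|\le(A+1)|\zeta|/(1+|t|)+C\Delta$. Gronwall's inequality then gives
$$|\zeta(t)|\le(1+t_*)^{2A+2}\big(|\zeta(-t_*)|+Ct_*\Delta\big).$$
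Fix $k\ge4A+12$. By (22), $|\zeta(-t_*)|\le\delta^{-C}(\Delta^{1/2}+t_*^{-k/2})$. For large $C_A$ we obtain $|\zeta(t)|\le t_*^{-3}$, so the bound persists on the whole interval.

For (23), multiply the expression in (21) by $e^{\mathrm i\omega t}$ and integrate along the orbit over $[-t_*,t_*]$. The boundary terms, the error term and the tails of the integral are all $\mathcal O(1/t_*)$. ∎

### 5.2 Proof of Theorem 7

For $\chi=e^{\mathrm i\omega T}\in\mathcal G$, let $\xi^{m(\omega)}$ be a monomial of degree $\ell(\chi)$ with $\mu^{m(\omega)}=\chi$.

In (a) and (b) we use the frequency $2\pi/T$ and all $\omega\in(0,\pi/T]$ with $\chi\in\mathcal G$ and $\ell(\chi)\ge2$. By (2), for each small $\delta$ one of these frequencies satisfies
$$(\ell+1)\log\tfrac1\delta+\omega\delta^{-\kappa}\le CE(\delta),\qquad\ell=\ell(\chi).\tag{24}$$
Indeed, if the minimum in (2) is attained at $\delta^{-\kappa}$ or at a class of length one, we take $\omega=2\pi/T$. Otherwise we take the minimizing class or its conjugate.

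**Step 1: A radial field for (a).** If some multiplier equals $1$, number it $\mu_1$ and put $I=\xi_1$. Otherwise put $I=\xi_1\xi_{\bar1}$. Let $\kappa_0=\deg I$ and $Q=I\xi$. Take $g_\omega=\xi^{m(\omega)}$, except that $g_{2\pi/T}=I^2$.

The solutions are $\xi(t)=\xi(0)\big(1-\kappa_0tI(\xi(0))\big)^{-1/\kappa_0}$. For $t\le0$ they are $A$-orbits, with a fixed $A$, whenever $\xi(0)/\delta$ lies in the open set $\{|\xi|<\frac18,\ \operatorname{Re}I>10^{-3}\}$. Under the hypotheses of Lemma 9, each $\zeta_\sigma(\tau,\cdot)$ is at most $t_*^{-2}$ at these initial points. These functions are holomorphic and bounded by one on $|\xi|<\delta/4$. The three-circles theorem, applied along a chain of balls, gives $\mathcal Z\le t_*^{-c}$ on $|\xi|\le\delta/8$.

Let $\xi^m=g_\omega$, or $\xi^m=I$ if $\omega=2\pi/T$. In the first case $I$ does not divide $\xi^m$, because the degree is minimal. In both cases, $\xi^m$ occurs in no series $\partial_Q\beta$. Since $\partial_Q\xi^{m'}=|m'|I\xi^{m'}$ for every $m'$, the functional
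$$\mathcal M(f)=\sum_{l\ge0}\frac{(-\mathrm i\omega)^l}{\prod_{l'<l}(|m|+l'\kappa_0)}\cdot\big(\text{coefficient of }\xi^mI^l\text{ in }f\big)$$
annihilates the range of $\mathrm i\omega+\partial_Q$. Also $|\mathcal M(g_\omega)|\ge c$. The denominators are at least $l!$, so Cauchy's estimates and (21) give
$$c\le Ct_*^{-c}(8/\delta)^{|m|}\exp\big(\omega(8/\delta)^{\kappa_0}\big).$$

Suppose that $\kappa_0=\kappa$ or $\omega\le\delta^2$. By (24), the last inequality fails for $t_*=e^{C_1E}$ with $C_1$ large. Hence $\Delta>t_*^{-C_A}=e^{-CE}$.

**Step 2: The remaining case of (a).** Now $\kappa=1$, no $\mu_i$ equals $1$, and $\omega>\delta^2$. Choose three indices whose multipliers have product $1$, and let $J$ consist of these indices and their conjugates.

For $i\in J$, let $Q_i$ be the average of the resonant quadratic monomials in $(\xi_l)_{l\in J}$. For $i\notin J$, let $Q_i=\xi_i^2\xi_{\bar i}$. Take $g_\omega=\xi^{m(\omega)}\prod_i\xi_i^4$. With $R=16/\delta$, an $A$-orbit on $\mathbb R$ is
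$$\xi_i=-\mathrm i(R+\mathrm it)^{-1}\quad(i\in J),\qquad\xi_i=(-\mathrm i/2)^{1/2}(R^2+\mathrm it)^{-1/2}\quad(i\notin J).$$
Along it, $g_\omega$ equals $(R+\mathrm it)^{-a}(R^2+\mathrm it)^{-a'}$ times a constant of modulus $2^{-a'}$. Here $a\ge4$ and $a+2a'=\ell+4d$. Since
$$(R+\mathrm it)^{-a}=\frac1{\Gamma(a)}\int_0^\infty x^{a-1}e^{-Rx}e^{-\mathrm ixt}\,dx,$$
the integral in (23) is a multiple of a convolution of two positive densities. Restrict the variable of the second density to $[0,R^{-2}]\subset[0,\omega/2]$. The modulus of the integral is then at least
$$2^{-a'}\,\frac{(\omega/2)^{a-1}e^{-R\omega}}{\Gamma(a)}\cdot\frac{R^{-2a'}}{\Gamma(a'+1)} .$$
This bound also holds when $a'=0$. It is at least $e^{-CE}$, by (24) and because $a,a'\le C/\delta$. For $t_*=e^{C_1E}$ with $C_1$ large, this contradicts (23). So again $\Delta>t_*^{-C_A}$, and (a) is proved.

**Step 3: Real homoclinic orbits for (b).** Number the indices so that $d\notin\{1,\bar1\}$, and so that $\mu_1=1$ if $\kappa=1$. Put $I_1=\xi_1\xi_{\bar1}$ and $I_2=\xi_d\xi_{\bar d}$. Define $Q$ by
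$$\begin{array}{lll}\kappa=1:&Q_1=\xi_1^2-I_2,&Q_i=2\xi_1\xi_i\ \text{ otherwise};\\ \kappa=2:&Q_i=\xi_i(I_1-3I_2)\ \text{ for }i\in\{1,\bar1\},&Q_i=\xi_i(3I_1-I_2)\ \text{ otherwise}.\end{array}$$
Consider the real plane on which $\xi_1=\xi_{\bar1}=x_1$ and all other coordinates equal $x_2$. It is invariant, and $z=x_1+\mathrm ix_2$ satisfies $\dot z=z^{1+\kappa}$. With $R=(16/\delta)^\kappa$, we obtain the real $A$-orbit
$$z(t)=\Big(\frac{\mathrm i}{\kappa(R-\mathrm it)}\Big)^{1/\kappa},\qquad y(t):=\operatorname{Im}z(t)^\kappa=\frac R{\kappa(R^2+t^2)} .$$

If $\kappa=1$, then $y=x_2$ and $\xi^{m(\omega)}$ does not contain $\xi_1$. We take $g_\omega=\xi^{m(\omega)}I_2^2$, which equals $y^{\ell+4}$ on the orbit.

If $\kappa=2$, then $y=2x_1x_2$ and $x_1>0$. We multiply $\xi^{m(\omega)}$ by powers of $I_1$ and $I_2$, so that $g_\omega$ equals $(y/2)^l$ or $x_1(y/2)^l$ on the orbit, with $2\le l\le\ell+4$.

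The Fourier transform of $y$ is $(\pi/\kappa)e^{-R|\omega|}$, so $y$ is positive definite. For $\kappa=2$, the even part of $x_1$ is a positive multiple of $\operatorname{Re}(R-\mathrm it)^{-1/2}$, which is positive definite too. In all cases, the even part of $g_\omega(\xi(t))$ is therefore $y$ times the Fourier transform of a positive measure. Since $e^{-R|\omega-x|}\ge e^{-R\omega}e^{-R|x|}$,
$$\operatorname{Re}\int_{\mathbb R}e^{\mathrm i\omega t}g_\omega\,dt\ \ge\ e^{-R\omega}\int_{\mathbb R}g_\omega\,dt\ \ge\ e^{-R\omega}\delta^{C(\ell+1)}\ \ge\ e^{-CE}.$$
Lemma 9 now proves (b), exactly as in Step 2.

**Step 4: Jordan blocks and (c).** Call a resonance *tight* if $w\cdot m-w_i=1$. Let $Q$ be $N\xi$ plus the sum of the finitely many tight nonlinear monomials $\xi^m\partial_i$. Then $\partial_Q$ raises the weight $w\cdot m$ by exactly one, and the nonzero coefficients of $Q$ are at least one.

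The dual of the finite program in Lemma 2 has a rational optimal solution. By complementary slackness, it is supported on tight resonances. Clearing denominators gives a list of $J$ tight resonances $(i_l,m_l)$ with
$$v:=\sum_l(m_l-e_{i_l})\in\mathbb N^d,\qquad J=w_*|v| .$$
Let $m_0=(2J,\dots,2J)$, so that $\mu^{m_0}=1$. The $J$ derivations $\xi^{m_l}\partial_{i_l}$ can be applied successively to $\xi^{m_0}$ without annihilating it. They multiply it by $\xi^v$ and by a factor of at least one. This can be repeated any number of times.

Choose a sequence of pairs $(\omega,\ell)$ with distinct frequencies and rapidly increasing $\ell$, such that $\ell(e^{\mathrm i\omega T})\le\ell$ and $\omega\le\ell^{-\alpha+o(1)}$. If $\mathcal G$ is finite, the pairs $(2\pi l/T,2^l)$ will do. Put
$$m=m(\omega)+\ell m_0,\qquad g_\omega=\xi^m,\qquad b=\lceil\log\ell\rceil,\qquad m'=m+b\ell v,\qquad M=bJ\ell .$$
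Then $k_1:=|m'|=(\kappa+o(1))M=\ell^{1+o(1)}$.

Apply the sequence of $bJ$ derivations to each of the $\ell$ factors $\xi^{m_0}$. In each of the $bJ$ rounds the factors can be taken in any order. Leibniz' rule therefore shows that the coefficient of $\xi^{m'}$ in $\partial_Q^M\xi^m$ is at least $(\ell!)^{bJ}\ge(\ell/e)^M$. No other power of $\partial_Q$ produces this monomial, because of its weight. So its coefficient in the formal series $(\mathrm i\omega+\partial_Q)^{-1}g_\omega$ has modulus at least
$$\omega^{-M-1}(\ell/e)^M\ge\ell^{(1+\alpha-o(1))k_1/\kappa}.$$
We can choose $\delta=\ell^{-(1+\alpha)/\kappa+o(1)}$ so that this exceeds $3(4/\delta)^{k_1}$.

Put $k=8k_1$ and suppose that $\Delta\le r_k^{7k_1}$. Since $r_k\le\delta^4$, Lemma 8 bounds the error in (21) by $Cr_k^{6k_1}$ on $|\xi|\le r_k/2$. The sum of the moduli of its Taylor coefficients up to degree $k_1$ is then at most $r_k^{4k_1}$.

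In this coefficient norm on $k_1$-jets, $\partial_Q$ has norm at most $Ck_1$, and its powers beyond $w_*k_1$ vanish. Also $\omega\ge c\,\Omega_k$. Hence $(\mathrm i\omega+\partial_Q)^{-1}$ has norm at most $r_k^{-k_1}$.

The coefficient $\beta_{m'}$ therefore differs from the formal one by at most one. This contradicts Cauchy's estimate $|\beta_{m'}|\le(4/\delta)^{k_1}$. Finally, $\alpha<\infty$ gives $\log(1/r_k)=\mathcal O(\log\ell)$, and so
$$\Delta>r_k^{7k_1}=\exp(-\ell^{1+o(1)})=\exp\big(-\delta^{-\kappa/(1+\alpha)-o(1)}\big).\qquad∎$$

## 6 Conclusion and outlook

For analytic DDEs, the periodic normal forms of [1] hold on every center manifold with remainder $e^{-cE(\delta)}$, without any hypothesis on the critical multipliers (Theorem 6). For semisimple multipliers, the least defect of a holomorphic normalization lies, in the worst case, between $e^{-CE(\delta)}$ and $e^{-cE(\delta)}$ for all small $\delta$ (Theorem 7). As in [6], the coordinates depend on $\delta$.

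Two questions are not settled here. For nontrivial Jordan blocks, we proved optimality of the power of $\delta$ in the Diophantine case, but not of the logarithmic factor. For real coordinates of finite smoothness, Theorem 7(b) relies on real orbits homoclinic to the cycle. Outside its hypotheses, for instance at a single Neimark–Sacker pair, smooth coordinates may do better than holomorphic ones.
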